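\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\large\textbf{Quasiconnectedness of fine domains and higher connectivity\\ of fine topologies of arbitrary order}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{12pt}

{\footnotesize\textbf{Abstract.} For the Bessel capacity $C_{\alpha,p}$ on $\R^n$, where $n\geqslant2$, $\alpha>0$, $1<p<\infty$, and $\alpha p\leqslant n$, we study the domains of the associated fine topology. We prove that every fine domain is quasiconnected, or equivalently that no set of capacity zero disconnects a fine domain, if and only if $\alpha p>1$. This was known for $\alpha=1$ (Fuglede for $p=2$; Latvala, 2000, for all $p$), while for other orders Adams and Lewis (1985) had treated Euclidean domains. In fact, if $\alpha p>1$, a fine domain remains connected, even in the density topology, after the removal of any set of zero $(n-1)$-dimensional measure. We also find the higher thresholds: for $1\leqslant k\leqslant n-1$, the fine topology is locally $(k-1)$-connected, in the sense of Euclidean homotopy, if and only if $\alpha p>k$. The proofs work for the fine topology of an arbitrary continuous, radially decreasing kernel, and give a necessary and sufficient condition on the kernel for each degree of local connectivity.

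\smallskip
\noindent 2020 Mathematics Subject Classification: Primary 31C40; Secondary 31C45, 31B15.

\noindent Key words: Fine topology; fine domain; quasiconnected set; Bessel capacity; Wolff potential; density topology; local $k$-connectedness.\par}

\markboth{Connectivity of fine topologies}{Connectivity of fine topologies}

\section{Introduction and statement of the problem}\label{sec-intro}

Let $n\geqslant2$, $\alpha>0$, and $p\in(1,\infty)$ satisfy $\alpha p\leqslant n$. This paper is concerned with connectedness in the fine topology of order $(\alpha,p)$ on $\R^n$. For $\alpha=1$, $p=2$ this is the classical fine topology of H.~Cartan. For $0<\alpha<1$ it is the fine topology of the fractional $p$-Laplacian, see \cite{BBK}. Our general reference is \cite[Chapter~6]{AH}.

We begin with the definitions. Write $B(x,r)$ for an open ball, $|E|$ for Lebesgue measure, $\HH^d$ for Hausdorff measure, and $G_\alpha$ for the Bessel kernel. The {\it Bessel capacity} of $E\subset\R^n$ is
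\[C_{\alpha,p}(E):=\inf\bigl\{\|f\|_{L^p}^p:\ f\geqslant0,\ G_\alpha*f\geqslant1\text{ on }E\bigr\}.\]
Following Meyers \cite{Me}, $E$ is called {\it thin} at $x$ if
\[\int_0^1\Bigl(\frac{C_{\alpha,p}(E\cap B(x,t))}{t^{n-\alpha p}}\Bigr)^{1/(p-1)}\frac{dt}t<\infty.\]
The {\it fine topology} $\tau_{\alpha,p}$ consists of the sets $U$ whose complement is thin at every point of $U$. A {\it fine domain} is a nonempty finely open set that is connected in the fine topology.

Capacity gives rise to a second notion of connectedness, due to Fuglede \cite{F2}. A set $U$ is {\it quasiopen} if there are open sets $G$ of arbitrarily small capacity such that $U\cup G$ is open. A quasiopen set is {\it quasiconnected} if it is not the union of two disjoint quasiopen sets of positive capacity.

A nonempty, finely open, quasiconnected set is easily seen to be a fine domain. The converse is the difficult direction. Sets of capacity zero may be dense, and one has to exclude that two parts of a fine domain are attached to each other only through such a set.

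\begin{problem}\label{pr} For which $\alpha$ and $p$ is every fine domain quasiconnected? Equivalently, when does every fine domain remain connected after the removal of an arbitrary set of capacity zero?
\end{problem}

In the classical case this property was established by Fuglede, who also proved that the fine topology is locally connected \cite{F1,F3}. Adams and Lewis \cite{AL} took up the subject for general $(\alpha,p)$. For $\alpha p>1$ they proved that {\it Euclidean} domains are quasiconnected, and that fine domains are arcwise connected (for the classical case of the latter result, see Lyons \cite{Ly}). Heinonen, Kilpel\"ainen, and Mal\'y \cite{HKM} continued this study and brought local connectedness into the nonlinear theory. Problem~\ref{pr} was then solved for $\alpha=1$ by Latvala \cite{La}. His theorem is what allows Bj\"orn and Bj\"orn \cite{BB} to conclude that a Sobolev function with vanishing gradient on a fine domain is constant. To our knowledge, Problem~\ref{pr} has remained open for $\alpha\ne1$.

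We solve it for all $\alpha$ and $p$ (Theorem~\ref{th-main}). We also answer two questions that go with it: which kernels generate a locally connected fine topology (Theorem~\ref{th-lc}), and what replaces the Adams--Lewis theorem on arcs when arcs are replaced by discs of higher dimension (Theorems~\ref{th-high} and \ref{th-ext}).

No differential equation or maximum principle is used. The starting point is the following theorem of Hedberg and Wolff (\cite[Theorem~4]{HW}, see also \cite[Section~6.3]{AH}), in which
\[W^\mu_{\alpha,p}(x):=\int_0^1\Bigl(\frac{\mu(B(x,t))}{t^{n-\alpha p}}\Bigr)^{1/(p-1)}\frac{dt}t.\]

\begin{theorem}\label{th-HW} A set $E$ is thin at $x\in\overline E\setminus E$ if and only if there is a positive Radon measure $\mu$ such that
\[W_{\alpha,p}^\mu(x)<\liminf_{E\ni y\to x}\,W^\mu_{\alpha,p}(y).\]
\end{theorem}

\section{Main results}\label{sec-main}

$\bullet$ We work with a family of topologies that contains all the $\tau_{\alpha,p}$. Fix $q\in(0,\infty)$ and a continuous nonincreasing function $\Phi:(0,\infty)\to[0,\infty)$ with $\Phi(0):=\Phi(0+)=\infty$ and $\Phi=0$ on $[1,\infty)$. Let $\lambda$ be the (nonatomic) measure on $(0,\infty)$ with $\lambda((t,\infty))=\Phi(t)$. The {\it potential} of a finite positive measure $\mu$ on $\R^n$ is the lower semicontinuous function
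\[W^\mu(x):=\int_0^\infty\mu(B(x,t))^q\,d\lambda(t).\]
We denote by $\tau$ the coarsest topology that contains the Euclidean one and makes all the $W^\mu:\R^n\to[0,\infty]$ continuous. From now on the word ``fine'' refers to $\tau$.

If $q=1$, then $W^\mu(x)=\int\Phi(|x-y|)\,d\mu(y)$. So the linear theory of any unbounded, continuous, radially decreasing kernel is included, since truncating the kernel changes potentials only by continuous functions. If
\begin{equation}\label{bessel}
q=\frac1{p-1},\qquad\Phi(t)=\int_t^1s^{(\alpha p-n)q-1}\,ds\quad(0<t\leqslant1),
\end{equation}
then $W^\mu=W^\mu_{\alpha,p}$, and $\tau=\tau_{\alpha,p}$. Indeed, by the ``if'' part of Theorem~\ref{th-HW} the sets $\{W^\mu<a\}$ belong to $\tau_{\alpha,p}$. By the ``only if'' part, their intersections with balls form a base of $\tau_{\alpha,p}$.

$\bullet$ For an integer $k$ with $0\leqslant k\leqslant n-1$, consider the condition
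\begin{equation}\tag{$\mathcal C_k$}
\int_0^r\Phi(t)\,t^{(n-k)q-1}\,dt=O\bigl(r^{(n-k)q}\,\Phi(r)\bigr)\quad\text{as $r\to0$}.
\end{equation}
Clearly $(\mathcal C_k)$ implies $(\mathcal C_j)$ for $j<k$. In case (\ref{bessel}), $\Phi(t)$ is comparable near $0$ to $t^{(\alpha p-n)q}$ if $\alpha p<n$, and equals $\log(1/t)$ if $\alpha p=n$. Hence
\begin{equation}\label{ap}
\text{for $\tau_{\alpha,p}$, condition $(\mathcal C_k)$ holds if and only if $\alpha p>k$.}
\end{equation}

$\bullet$ We assume that $\tau$ is not discrete. Being translation invariant, it then has no isolated points. This is automatic under $(\mathcal C_0)$, see Lemma~\ref{l-dens}, and so in particular for every $\tau_{\alpha,p}$.

\subsection{On the connectedness of fine domains} The solution of Problem~\ref{pr} is as follows.

\begin{theorem}\label{th-main} For $\tau=\tau_{\alpha,p}$, the following {\rm(i)--(iii)} are equivalent.
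\begin{itemize}
\item[{\rm(i)}] $\alpha p>1$.
\item[{\rm(ii)}] Every fine domain is quasiconnected.
\item[{\rm(iii)}] If $U$ is a fine domain and $C_{\alpha,p}(Z)=0$, then $U\setminus Z$ is a fine domain.
\end{itemize}
If they hold, then a quasiopen set is quasiconnected if and only if its fine interior is finely connected.
\end{theorem}

Behind this lies a description of fine domains in which capacity does not appear. For a Lebesgue measurable set $A$, let $A^1$ and $A^0$ be the sets of points where $A$ has density $1$ and $0$, respectively, and let $\partial_*A:=\R^n\setminus(A^0\cup A^1)$. The {\it density topology} consists of the measurable sets $A$ with $A\subset A^1$. Under $(\mathcal C_0)$ it contains $\tau$ (Lemma~\ref{l-dens}).

\begin{theorem}\label{th-dom} Assume $(\mathcal C_1)$. For a nonempty finely open set $U$, the following {\rm(i$_1$)--(iv$_1$)} are equivalent.
\begin{itemize}
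\item[{\rm(i$_1$)}] $U$ is a fine domain.
\item[{\rm(ii$_1$)}] If $A$ is measurable and $\HH^{n-1}(U\cap\partial_*A)=0$, then $|U\cap A|=0$ or $|U\setminus A|=0$.
\item[{\rm(iii$_1$)}] $U\setminus Z$ is connected in the density topology whenever $\HH^{n-1}(Z)=0$.
\item[{\rm(iv$_1$)}] $U\setminus Z$ is finely connected whenever $\HH^{n-1}(Z)=0$.
\end{itemize}
If they hold and $\HH^{n-1}(Z)=0$, then any two points of $U\setminus Z$ can be joined by a rectifiable path in $U\setminus Z$.
\end{theorem}

\begin{remark} The set $Z$ need not be finely closed, and it may have positive capacity. The hypothesis $\HH^{n-1}(Z)=0$ cannot be weakened to $\HH^{n-1}(Z)<\varepsilon$, as a small sphere in $\R^n$ shows.
\end{remark}

\subsection{A criterion for local connectedness} Condition $(\mathcal C_1)$ is exactly what local connectedness requires.

\begin{theorem}\label{th-lc} The following {\rm(i$_2$)--(iii$_2$)} are equivalent.
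\begin{itemize}
\item[{\rm(i$_2$)}] $(\mathcal C_1)$ holds.
\item[{\rm(ii$_2$)}] $\tau$ is locally connected.
\item[{\rm(iii$_2$)}] Every fine neighborhood of $0$ meets all sufficiently small spheres centered at $0$.
\end{itemize}
\end{theorem}

No regular variation or doubling of $\Phi$ is assumed here. The criterion is not equivalent to the nonpolarity of spheres, see Example~\ref{ex-log}.

\subsection{Connectivity in higher dimensions} As with the arcs in \cite{AL}, continuity of maps into $\R^n$ is always meant in the Euclidean sense.

\begin{definition} We call $\tau$ {\it locally $(k-1)$-connected} if every fine neighborhood $U$ of a point $x$ contains a fine neighborhood $V$ of $x$ such that, for $1\leqslant m\leqslant k$, every continuous map from the unit sphere $S^{m-1}\subset\R^m$ into $V$ extends to a continuous map from the closed unit ball of $\R^m$ into $U$.
\end{definition}

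\begin{theorem}\label{th-high} Let $1\leqslant k\leqslant n-1$. Then $\tau$ is locally $(k-1)$-connected if and only if $(\mathcal C_k)$ holds. In particular, $\tau_{\alpha,p}$ is locally $(k-1)$-connected if and only if $\alpha p>k$.
\end{theorem}

The ``if'' part is a special case of the following extension theorem.

\begin{theorem}\label{th-ext} Assume $(\mathcal C_k)$, where $1\leqslant k\leqslant n-1$. Every fine neighborhood $U$ of a point $x$ contains a finely open set $V\ni x$ with the following property. If $\HH^{n-k}(Z)=0$, $1\leqslant m\leqslant k$, and $F\subset\R^m$ is nonempty and compact, then every continuous map $\varphi:F\to V\setminus Z$ has a continuous extension
\[\psi:\R^m\to U\setminus Z.\]
If $\varphi$ is $L$-Lipschitz, then $\psi$ can be chosen $cL$-Lipschitz, where $c$ depends only on $n$.
\end{theorem}

\subsection{Comparison with earlier results} For $\alpha=1$, Theorem~\ref{th-main} is due to Fuglede \cite{F1,F3} ($p=2$) and Latvala \cite{La}, see also \cite{BB}. For Euclidean domains, the implication (i)$\Rightarrow$(ii) is \cite[Corollary~1]{AL}. To our knowledge the remaining cases are new, as is Theorem~\ref{th-dom} for general fine domains. Connectedness of Euclidean domains in the density topology goes back to Goffman and Waterman \cite{GW}, and (ii$_1$) is a form of the essential connectedness of \cite{CCDM}. A related link between the $1$-fine topology and indecomposable sets of finite perimeter was found by Bonicatto, Lahti, and Pasqualetto \cite{BLP}.

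In view of \cite{F1,HKM}, we claim no priority for the local connectedness of the topologies $\tau_{\alpha,p}$ as such. What Theorem~\ref{th-lc} contributes is a necessary and sufficient condition for arbitrary $\Phi$ and $q$. For $\tau_{\alpha,p}$, the existence of paths (the case $k=1$, $Z=\varnothing$) is due to Lyons \cite{Ly} and Adams and Lewis \cite{AL}. We know of no earlier version of Theorems~\ref{th-high} and \ref{th-ext} for $k\geqslant2$.

As to the method, Lemma~\ref{l-iso} is a Hausdorff content counterpart of the main inequality of \cite{AL}, and Lemma~\ref{l-harn} is a covering argument in the manner of Cartan's lemma. Theorem~\ref{th-ext} is proved by randomizing Whitney's extension operator, in the spirit of the averaging in the Federer--Fleming deformation theorem.

Section~\ref{sec-prel} lists the known facts we use. The proofs occupy Sections~\ref{sec-prep} and \ref{sec-proofs}, and Section~\ref{sec-ap} contains applications and examples.

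\section{Preliminaries}\label{sec-prel}

The letters $c,c_1,c_2,\dots$ stand for positive constants depending only on $n$. The {\it Hausdorff content} $\HH^d_\infty(E)$ is the infimum of $\sum t_i^d$ over all countable covers of $E$ by open balls of radii $t_i$. It is subadditive, and it has the same null sets as $\HH^d$.

\subsection{On Bessel capacities} Facts (a) and (b) are needed only for Theorem~\ref{th-main}.
\begin{itemize}
\item[(a)] A set is quasiopen if and only if it differs from its $\tau_{\alpha,p}$-interior by a set of capacity zero (see \cite{HW}, \cite[Section~6.4]{AH}; cf.\ \cite{F2}).
\item[(b)] If $C_{\alpha,p}(E)=0$, then $\HH^s(E)=0$ for all $s>n-\alpha p$. If $\alpha p<n$ and $E$ has $\sigma$-finite measure $\HH^{n-\alpha p}$, then $C_{\alpha,p}(E)=0$ (see \cite[Section~5.1]{AH}).
\end{itemize}

\subsection{On sets of finite perimeter} For the next two facts see \cite[4.5.6, 4.5.11]{Fe} or \cite[Chapter~5]{EG}.
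\begin{itemize}
\item[(c)] A bounded measurable set $E$ has finite perimeter if and only if $\HH^{n-1}(\partial_*E)<\infty$. Its perimeter measure is then the restriction of $\HH^{n-1}$ to $\partial_*E$.
\item[(d)] For such $E$ and every ball $B$ of radius $r$,
\[\min\bigl\{|B\cap E|,|B\setminus E|\bigr\}\leqslant cr\,\HH^{n-1}(B\cap\partial_*E).\]
\end{itemize}

\subsection{Whitney cubes and the local lemma} Put $N:=12^n$.
\begin{itemize}
\item[(e)] Let $m\leqslant n$, and let $F\subset\R^m$ be nonempty and compact. Then $\R^m\setminus F$ is the union of a countable, locally finite family of closed cubes $Q$ whose diameters $\ell_Q$ satisfy $\ell_Q\leqslant\dist(Q,F)\leqslant4\ell_Q$. Write $Q'\sim Q$ if $Q'\cap Q\ne\varnothing$. For each $Q$ there are at most $N$ such $Q'$, and they satisfy $\ell_Q/4\leqslant\ell_{Q'}\leqslant4\ell_Q$. There is a smooth partition of unity $(\chi_Q)$ on $\R^m\setminus F$ such that $\chi_Q\geqslant0$, $|\nabla\chi_Q|\leqslant c/\ell_Q$, and the support of $\chi_{Q'}$ meets $Q$ only if $Q'\sim Q$ (see \cite[Chapter~VI, Section~1]{St}).
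\item[(f)] (Lov\'asz local lemma \cite[Corollary~5.1.2]{AS}.) Consider finitely many events of probability at most $P$, each of which is independent of the collection of all the others except at most $\Delta$ of them. If $eP(\Delta+1)\leqslant1$, then with positive probability none of them occurs.
\end{itemize}

\section{Preparatory results}\label{sec-prep}

\subsection{Fine neighborhoods} Since potentials are lower semicontinuous, a base of fine neighborhoods of $x$ is formed by the finely open Borel sets
\begin{equation}\label{base}
B(x,\rho)\cap\bigcap_{j=1}^J\bigl\{W^{\mu_j}<W^{\mu_j}(x)+2\eta\bigr\},\qquad W^{\mu_j}(x)<\infty,\quad\rho,\eta>0.
\end{equation}

\begin{lemma}\label{l-base} Let $U$ be a fine neighborhood of $x$, and let $\varepsilon>0$. There are $\rho>0$ and a finite measure $\mu$, concentrated on $B(x,\varepsilon)$, such that
\[W^\mu(x)<\varepsilon,\qquad W^\mu\geqslant1\quad\text{on $B(x,\rho)\setminus U$}.\]
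\end{lemma}

\begin{proof} We may suppose that $U$ is the set (\ref{base}). Put $\nu:=\sum_j\mu_j$. Then $W^\nu(x)\leqslant J^q\sum_jW^{\mu_j}(x)<\infty$, and so $\nu(\{x\})=0$, because $\Phi(0)=\infty$. Let $\nu_\delta$ be the restriction of $\nu$ to $B(x,2\delta)$. By dominated convergence $W^{\nu_\delta}(x)\to0$ as $\delta\to0$. Fix $\delta<\varepsilon/2$ with $W^{\nu_\delta}(x)<\varepsilon\eta$.

The functions $h_j(y):=\int_\delta^\infty\mu_j(B(y,t))^q\,d\lambda(t)$ are continuous. Indeed, $\lambda$ is finite on $(\delta,\infty)$ and has no atoms, while $\mu_j$ charges only countably many spheres with a given center. For $y\in B(x,\delta)$ close enough to $x$ we therefore have
\[W^{\mu_j}(y)\leqslant W^{\nu_\delta}(y)+h_j(y)\leqslant W^{\nu_\delta}(y)+W^{\mu_j}(x)+\eta\quad\text{for all $j$}.\]
If such a point $y$ is not in $U$, this forces $W^{\nu_\delta}(y)\geqslant\eta$. Thus $\mu:=\eta^{-1/q}\nu_\delta$ is as required.
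\end{proof}

\subsection{Level sets of potentials} Put $d:=n-k$. By Fubini's theorem,
\[qd\int_0^r\Phi(t)\,t^{qd-1}\,dt=\int_0^rt^{qd}\,d\lambda(t)+r^{qd}\Phi(r).\]
Hence $(\mathcal C_k)$ holds if and only if there are $M,R>0$ such that $\Phi(R)>0$ and
\begin{equation}\label{C'}
\int_0^rt^{qd}\,d\lambda(t)\leqslant Mr^{qd}\Phi(r)\quad\text{for $0<r\leqslant R$}.
\end{equation}

\begin{lemma}\label{l-harn} Assume $(\mathcal C_k)$, where $0\leqslant k\leqslant n-1$. There is a constant $K$ such that, whenever $\mu$ is concentrated on $B(y,R)$ and $0<r\leqslant R$,
\[\HH^d_\infty\bigl(B(y,r)\cap\{W^\mu\geqslant1\}\bigr)\leqslant K\,W^\mu(y)^{1/q}\,r^d.\]
\end{lemma}

\begin{proof} By (\ref{C'}), $\Phi(t/2)-\Phi(t)\leqslant2^{qd}M\Phi(t)$ for $0<t\leqslant R$. So, with $D:=1+2^{qd}M$,
\[\Phi(t/2)\leqslant D\,\Phi(t)\quad\text{for $0\leqslant t\leqslant R$}.\]
Put $w:=W^\mu(y)$ and $g(t):=\mu(B(y,t))^q$. For $0<s<g(R)=\sup g$, let $t_s:=\inf\{t:\ g(t)>s\}$, so that $t_s\leqslant R$. The layer cake formula gives
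\begin{equation}\label{dil}
\int_0^\infty g(2t)\,d\lambda(t)=\int_0^{g(R)}\Phi(t_s/2)\,ds\leqslant D\int_0^{g(R)}\Phi(t_s)\,ds=Dw.
\end{equation}
In particular,
\begin{equation}\label{mass}
\mu(B(y,2r))^q\,\Phi(r)\leqslant Dw.
\end{equation}

Since $\HH^d_\infty(B(y,r))\leqslant r^d$, the claim is trivial for $w\geqslant1/(3D)$. Assume $w<1/(3D)$, and let $z\in B(y,r)$. For $t\geqslant r$ we have $B(z,t)\subset B(y,2t)$, so (\ref{dil}) yields
\[\int_r^\infty\mu(B(z,t))^q\,d\lambda(t)\leqslant Dw<\frac13.\]
Put $a:=(3M\Phi(r))^{-1/q}$. If $\mu(B(z,t))\leqslant a(t/r)^d$ for all $t\leqslant r$, then by (\ref{C'}) the integral over $(0,r)$ is at most $1/3$, and so $W^\mu(z)<1$.

Consequently every $z\in B(y,r)$ with $W^\mu(z)\geqslant1$ is the center of a ball $B(z,t)\subset B(y,2r)$ with $t^d<a^{-1}r^d\mu(B(z,t))$. By the $5r$-covering lemma and (\ref{mass}), the set of these $z$ has content at most
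\[5^da^{-1}r^d\mu(B(y,2r))\leqslant5^d(3MDw)^{1/q}r^d.\qedhere\]
\end{proof}

The next lemma is the main tool. It says that the complement of a fine neighborhood is small at all small scales, uniformly over a second fine neighborhood.

\begin{lemma}\label{l-key} Assume $(\mathcal C_k)$, where $0\leqslant k\leqslant n-1$. Let $U$ be a fine neighborhood of $x$, and let $\varepsilon>0$. There are $\rho>0$ and a finely open set $V$ with $x\in V\subset U$ such that
\begin{equation}\label{key}
\HH^{n-k}_\infty\bigl(B(y,r)\setminus U\bigr)\leqslant\varepsilon r^{n-k}\quad\text{for all $y\in V$ and $0<r\leqslant\rho$}.
\end{equation}
In particular,
\begin{equation}\label{little}
\HH^{n-k}_\infty\bigl(B(x,r)\setminus U\bigr)=o(r^{n-k})\quad\text{as $r\to0$}.
\end{equation}
\end{lemma}

\begin{proof} Choose $\eta\in(0,1)$ with $K\eta^{1/q}\leqslant\varepsilon$. By Lemma~\ref{l-base} there are $\rho\leqslant R/2$ and a measure $\mu$, concentrated on $B(x,R/2)$, such that $W^\mu(x)<\eta$ and $W^\mu\geqslant1$ on $B(x,2\rho)\setminus U$. The set
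\[V:=B(x,\rho)\cap\{W^\mu<\eta\}\]
is finely open, contains $x$, and lies in $U$. If $y\in V$ and $r\leqslant\rho$, then $\mu$ is concentrated on $B(y,R)$, and $B(y,r)\setminus U\subset\{W^\mu\geqslant1\}$. Now apply Lemma~\ref{l-harn}.
\end{proof}

\begin{lemma}\label{l-dens} Under $(\mathcal C_0)$, every finely open set is open in the density topology. In particular, nonempty finely open sets have positive Lebesgue measure.
\end{lemma}

\begin{proof} Let $U$ be finely open. Choose a Borel set $U_*\subset U$ such that every measurable subset of $U\setminus U_*$ is null. By (\ref{base}), each $x\in U$ has a Borel fine neighborhood contained in $U$. This neighborhood lies in $U_*$ up to a null set, and by (\ref{little}) with $k=0$ it has density $1$ at $x$. Hence $U\subset(U_*)^1$. By Lebesgue's density theorem $U\setminus U_*$ is null, so $U$ is measurable and $U\subset U^1$.
\end{proof}

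\subsection{Separation of fine neighborhoods} We first restate (c) and (d) in terms of content.

\begin{lemma}\label{l-iso} For every measurable set $A$ and every ball $B$ of radius $r$,
\[\min\bigl\{|B\cap A|,|B\setminus A|\bigr\}\leqslant cr\,\HH^{n-1}_\infty(B\cap\partial_*A).\]
\end{lemma}

\begin{proof} Cover $B\cap\partial_*A$ by open balls $B_i$ of radii $t_i$, each meeting $B$, and put $s:=\sum t_i^{n-1}$. We have to bound the left-hand side by $crs$. This is trivial if $s\geqslant r^{n-1}$, so we may assume that $s<r^{n-1}$, whence $t_i<r$. The bounded open set $G:=\bigcup B_i$ then satisfies $|G|\leqslant crs$. Its perimeter is at most $cs$, by subadditivity and lower semicontinuity. Hence $\HH^{n-1}(\partial_*G)\leqslant cs$ by (c).

Put $E:=(A\cup G)\cap B$. We claim that $B\cap\partial_*E\subset\partial_*G$. If $z\in B\cap G^1$, then $z\in E^1$. If $z\in B\cap G^0$, then $z\notin G$, because $G$ is open. So $z\notin\partial_*A$, and $E$ has the same density at $z$ as $A$, namely $0$ or $1$. This proves the claim.

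Thus $\partial_*E\subset\partial_*G\cup\partial B$, and $E$ has finite perimeter by (c). By (d), $\min\{|E|,|B\setminus E|\}\leqslant crs$. It remains to note that $|B\cap A|\leqslant|E|$ and $|B\setminus A|\leqslant|B\setminus E|+|G|$.
\end{proof}

\begin{lemma}\label{l-sep} Assume $(\mathcal C_1)$, and let $U$ be finely open. Every $x\in U$ lies in a finely open set $V_x\subset U$ with the following property: for every measurable $A$ with $\HH^{n-1}(U\cap\partial_*A)=0$, either $V_x\subset A^0$ or $V_x\subset A^1$.
\end{lemma}

We stress that $V_x$ does not depend on $A$.

\begin{proof} For $A$ as in the statement, put $\theta(y,r):=|A\cap B(y,r)|/|B(y,r)|$. Up to an $\HH^{n-1}$-null set, $\partial_*A$ lies outside $U$. So Lemma~\ref{l-iso} gives, for all $y$ and $r$,
\begin{equation}\label{theta}
\min\{\theta(y,r),1-\theta(y,r)\}\leqslant c_1r^{1-n}\,\HH^{n-1}_\infty\bigl(B(y,r)\setminus U\bigr).
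\end{equation}
Take $V$ and $\rho$ from Lemma~\ref{l-key} with $k=1$ and $\varepsilon=1/(4c_1)$, and set $V_x:=V\cap B(x,\rho/(4n))$. By (\ref{key}) and (\ref{theta}), $\theta$ omits the interval $(1/4,3/4)$ on $V_x\times(0,\rho]$.

Replacing $A$ by its complement if necessary, we may assume that $\theta(x,\rho)\leqslant1/4$. Let $y\in V_x$. Then
\[|\theta(y,\rho)-\theta(x,\rho)|\leqslant1-\bigl(1-|x-y|/\rho\bigr)^n<1/4,\]
so $\theta(y,\rho)\leqslant1/4$. As $\theta(y,\cdot)$ is continuous, $\theta(y,r)\leqslant1/4$ for all $r\leqslant\rho$. Finally, $U$ is also a fine neighborhood of $y$, so by (\ref{little}) the right-hand side of (\ref{theta}) tends to $0$ with $r$. Hence $y\in A^0$.
\end{proof}

\subsection{Thin sequences of spheres} The necessity of our conditions comes from the following construction.

\begin{lemma}\label{l-sph} Suppose that $(\mathcal C_k)$ fails, where $1\leqslant k\leqslant n-1$. Let $S$ be the unit sphere of the subspace $\R^{n-k+1}\times\{0\}$ of $\R^n$. There are radii $r_i\downarrow0$ and a finely open set $U\ni0$ that is disjoint from all the spheres $r_iS$.
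\end{lemma}

\begin{proof} The sphere $S$ has dimension $d=n-k$. Let $\sigma_r$ be the uniform probability measure on $rS$. Then $W^{\sigma_r}(0)=\Phi(r)$. For $z\in rS$ and $t\leqslant r$ we have $\sigma_r(B(z,t))\geqslant c(t/r)^d$, and therefore
\[W^{\sigma_r}\geqslant c^qr^{-qd}\int_0^rt^{qd}\,d\lambda(t)\quad\text{on $rS$}.\]
Since (\ref{C'}) fails for all $M$ and $R$, we can choose $r_i\downarrow0$ with $\Phi(r_i)\geqslant1$, and multiples $\mu_i:=a_i\sigma_{r_i}$, such that
\[W^{\mu_i}(0)=2^{-iq-i-1},\qquad W^{\mu_i}\geqslant1\quad\text{on $r_iS$}\qquad(i=1,2,\dots).\]
Then $a_i\leqslant2^{-i}$, so $\mu:=\sum\mu_i$ is finite. For any $b_i\geqslant0$ we have $(\sum b_i)^q\leqslant\sup_i(2^ib_i)^q\leqslant\sum2^{iq}b_i^q$. Hence $W^\mu(0)\leqslant\sum2^{iq}W^{\mu_i}(0)=1/2$, and we may take $U:=\{W^\mu<1\}$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{th-ext}} Let $\varepsilon>0$ be a constant depending only on $n$, to be fixed in Step~3. Take $V$ and $\rho$ from Lemma~\ref{l-key}, put $\delta:=\rho/60$, and replace $V$ by $V\cap B(x,\delta)$. Let $Z$, $m$, $F$, and $\varphi$ be as in the theorem.

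The map $\varphi$ is uniformly continuous, and its image has diameter at most $2\delta$. So there is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $0<\omega(t)\leqslant2\delta$ for $t>0$, and
\[|\varphi(a)-\varphi(b)|\leqslant\omega(|a-b|)\quad\text{for $a,b\in F$}.\]
If $\varphi$ is $L$-Lipschitz, where we may assume $L>0$, we take $\omega(t):=\min\{Lt,2\delta\}$. By concavity, $\omega(st)\leqslant s\omega(t)$ for $s\geqslant1$.

\smallskip
{\it Step 1. A family of extensions.} For each cube $Q$ from (e), choose a point $a_Q\in F$ nearest to $Q$, and put
\[y_Q:=\varphi(a_Q)\in V,\qquad r_Q:=\omega(\ell_Q).\]
Let $\Omega$ be the product of the closed balls $\overline B(y_Q,r_Q)$. It is a compact space, which we endow with the product of the normalized Lebesgue measures. For $X=(X_Q)\in\Omega$ define
\[\psi_X:=\varphi\quad\text{on $F$},\qquad\psi_X:=\sum_Q\chi_QX_Q\quad\text{on $\R^m\setminus F$}.\]

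If $Q'\sim Q$, then $|a_Q-a_{Q'}|\leqslant25\ell_Q$ and $r_Q/4\leqslant r_{Q'}\leqslant4r_Q$, whence $|X_{Q'}-y_Q|\leqslant29r_Q$. Since $\sum\chi_{Q'}=1$, it follows that
\begin{equation}\label{psi}
\psi_X(Q)\subset B(y_Q,30r_Q),\qquad|\nabla\psi_X|\leqslant c_2r_Q/\ell_Q\quad\text{on $Q$}.
\end{equation}
For $u\in Q$ and $a\in F$ we have $\ell_Q\leqslant|u-a|$ and $|a-a_Q|\leqslant6|u-a|$. Therefore
\begin{equation}\label{cont}
|\psi_X(u)-\varphi(a)|\leqslant36\,\omega(|u-a|).
\end{equation}
Thus every $\psi_X$ is continuous on $\R^m$. In the Lipschitz case it is $cL$-Lipschitz: use (\ref{psi}) on segments that miss $F$, and (\ref{cont}) on segments that meet $F$. It remains to find $X$ such that $\psi_X(Q)\subset U\setminus Z$ for all $Q$.

\smallskip
{\it Step 2. The probability of meeting a ball.} We claim that for every $Q$ and every ball $B(z,t)$,
\begin{equation}\label{hit}
\mathbb P\bigl(\psi_X(Q)\cap B(z,t)\ne\varnothing\bigr)\leqslant c_3(t/r_Q)^{n-k}.
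\end{equation}
Taking $c_3\geqslant1$, we may assume that $t\leqslant r_Q$.

Fix $u\in Q$. There is $Q'\sim Q$ with $\chi_{Q'}(u)\geqslant1/N$. Given all coordinates of $X$ other than $X_{Q'}$, the point $\psi_X(u)$ is uniformly distributed in a ball of radius at least $r_Q/(4N)$. So its distribution has density at most $cr_Q^{-n}$.

Choose at most $c(r_Q/t)^m$ points of $Q$ such that every point of $Q$ is within $t\ell_Q/r_Q$ of one of them. If $\psi_X(Q)$ meets $B(z,t)$, then by (\ref{psi}) one of these points is mapped into $B(z,(1+c_2)t)$. The probability of this is at most $c(r_Q/t)^m(t/r_Q)^n$. As $m\leqslant k$, (\ref{hit}) follows.

\smallskip
{\it Step 3. Choice of $X$.} Let $T_Q:=B(y_Q,30r_Q)\setminus(U\setminus Z)$. We have $y_Q\in V$, $30r_Q\leqslant\rho$, and $\HH^{n-k}_\infty(Z)=0$. So by (\ref{key}), $T_Q$ is contained in a union $O_Q$ of open balls whose radii satisfy
\[\sum t_i^{n-k}\leqslant2\varepsilon(30r_Q)^{n-k}.\]
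The event
\[\mathcal A_Q:=\bigl\{X\in\Omega:\ \psi_X(Q)\cap O_Q\ne\varnothing\bigr\}\]
is an open subset of $\Omega$, and $\mathbb P(\mathcal A_Q)\leqslant c_4\varepsilon$ by (\ref{hit}). It depends only on the coordinates $X_{Q'}$ with $Q'\sim Q$. At most $N^2$ of our events, including $\mathcal A_Q$ itself, involve any of these coordinates, and $\mathcal A_Q$ is independent of the collection of the remaining ones.

Fix $\varepsilon:=1/(ec_4N^2)$. By (f), any finitely many of the closed sets $\Omega\setminus\mathcal A_Q$ have a common point. By compactness, all of them have a common point $X$. For this $X$, (\ref{psi}) shows that $\psi_X(Q)\subset B(y_Q,30r_Q)\setminus T_Q\subset U\setminus Z$ for every $Q$. \qed

\subsection{Proof of Theorem~\ref{th-dom}} (i$_1$)$\Rightarrow$(ii$_1$). Let $A$ be as in (ii$_1$). By Lemma~\ref{l-sep}, the disjoint sets $U\cap A^0$ and $U\cap A^1$ are finely open and cover $U$. So one of them is empty, and Lebesgue's density theorem gives the conclusion.

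(ii$_1$)$\Rightarrow$(iii$_1$). By Lemma~\ref{l-dens}, $U\setminus Z$ is open in the density topology. Suppose it is the union of two disjoint nonempty sets $A$ and $A'$ that are open in this topology. Then $A\subset A^1$ and $A'\subset A^0$, so $U\cap\partial_*A\subset Z$. Since $|A|>0$ and $|A'|>0$, this contradicts (ii$_1$).

The implication (iii$_1$)$\Rightarrow$(iv$_1$) follows from Lemma~\ref{l-dens}. Taking $Z=\varnothing$ gives (iv$_1$)$\Rightarrow$(i$_1$).

For the last assertion, call two points of $U\setminus Z$ equivalent if a rectifiable path joins them in $U\setminus Z$. By Theorem~\ref{th-ext} with $k=m=1$ and $F=\{0,1\}$, each equivalence class is finely open relative to $U\setminus Z$. By (iv$_1$) there is only one class. \qed

\subsection{Proof of Theorem~\ref{th-main}} Let $\alpha p>1$, so that $(\mathcal C_1)$ holds by (\ref{ap}). If $C_{\alpha,p}(Z)=0$, then $Z$ is thin at every point, so $U\setminus Z$ is finely open whenever $U$ is. Moreover $\HH^{n-1}(Z)=0$ by (b). Hence (iii) follows from Theorem~\ref{th-dom} and Lemma~\ref{l-dens}.

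Next let $E$ be quasiopen, with fine interior $U$. Suppose that $E$ is the union of two disjoint quasiopen sets of positive capacity. By (a), their fine interiors $A$ and $A'$ are nonempty disjoint subsets of $U$, and $Z:=U\setminus(A\cup A')$ has capacity zero. As $U\setminus Z=A\cup A'$ is not finely connected, (iii) shows that $U$ is not finely connected.

Conversely, suppose that $U$ is the union of two disjoint nonempty finely open sets $A$ and $A'$. By (a), $A$ and $A'\cup(E\setminus U)$ are quasiopen. They partition $E$, and they have positive capacity by Lemma~\ref{l-dens} and (b). So $E$ is not quasiconnected. This proves the last assertion of the theorem, and with it (ii).

Now let $\alpha p\leqslant1$. Then $\R^n$ is still a fine domain. Indeed, $(\mathcal C_0)$ holds, so by Lemma~\ref{l-dens} a set $A$ that is both finely open and finely closed is measurable and has $\partial_*A=\varnothing$. By Lemma~\ref{l-iso}, $A$ or its complement is null, and hence empty. On the other hand, a hyperplane has capacity zero by (b). Its complement is not finely connected, so (iii) fails. An open half-space and its complement are both quasiopen, so (ii) fails as well. \qed

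\subsection{Proof of Theorem~\ref{th-lc}} (i$_2$)$\Rightarrow$(ii$_2$). Let $U$ be finely open. Call two points of $U$ equivalent if no relatively open-and-closed subset of $U$, in the fine topology, contains exactly one of them. If $A$ is such a subset, then $A\subset A^1$ and $U\setminus A\subset A^0$ by Lemma~\ref{l-dens}, so $U\cap\partial_*A=\varnothing$. By Lemma~\ref{l-sep}, each $V_x$ is either contained in $A$ or disjoint from it.

Since $V_x$ does not depend on $A$, all its points are equivalent to $x$. The equivalence classes are therefore finely open, and hence also relatively closed in $U$. Each class is finely connected, for a proper nonempty open-and-closed subset of it would be open-and-closed in $U$ and would separate two equivalent points. Thus $U$ is a union of fine domains.

(ii$_2$)$\Rightarrow$(iii$_2$). Suppose that a fine neighborhood of $0$ misses arbitrarily small spheres centered at $0$. Its only finely connected subset containing $0$ is then $\{0\}$. As $0$ is not isolated, $\tau$ is not locally connected.

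(iii$_2$)$\Rightarrow$(i$_2$). This is Lemma~\ref{l-sph} with $k=1$. \qed

\subsection{Proof of Theorem~\ref{th-high}} Sufficiency is Theorem~\ref{th-ext} with $F=S^{m-1}$ and $Z=\varnothing$.

Suppose now that $(\mathcal C_k)$ fails, and let $m$ be the least integer in $[1,k]$ for which $(\mathcal C_m)$ fails. Take $S$, $r_i$, and $U$ from Lemma~\ref{l-sph}, applied with $m$ in place of $k$. Let $V\subset U$ be any fine neighborhood of $0$. We shall find a continuous map $S^{m-1}\to V$ that does not extend to a continuous map of the ball into $U$.

If $m=1$, choose $y\in V\setminus\{0\}$. Every path from $0$ to $y$ meets one of the spheres $r_iS$, and so leaves $U$.

Let $m\geqslant2$. Write $\R^n=\R^{n-m+1}\times\R^{m-1}$, and let $e_1$ be the first basis vector of the first factor. Define
\begin{align*}
\gamma&:S^{m-1}\to\R^n\setminus S,&\gamma(u_0,u')&:=\bigl((1+u_0/2)e_1,\ u'/2\bigr),\\
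\pi&:\R^n\setminus S\to S^{m-1},&\pi(z',z'')&:=\frac{(|z'|-1,\ z'')}{|(|z'|-1,\ z'')|},
\end{align*}
where $(u_0,u')\in\R\times\R^{m-1}$. Since $\pi\circ\gamma$ is the identity, $\gamma$ is not null-homotopic in $\R^n\setminus S$. The image $\Gamma$ of $\gamma$ lies at distance $1/2$ from $S$. So for $|w|<1/4$ the translate $\gamma+w$ is not null-homotopic in $\R^n\setminus S$ either, and its image lies in $B(0,2)$.

Condition $(\mathcal C_{m-1})$ holds. Hence, by (\ref{little}), for large $i$ the set $B(0,2)\setminus r_i^{-1}V$ can be covered by balls $B(z_j,t_j)$ with $\sum t_j^{n-m+1}$ as small as we wish; in particular $t_j\leqslant1$. The vectors $w$ for which $\Gamma+w$ meets $B(z_j,t_j)$ form the $t_j$-neighborhood of the $(m-1)$-dimensional sphere $z_j-\Gamma$. This neighborhood has volume at most $ct_j^{n-m+1}$.

For large $i$ there is consequently a vector $w$ with $|w|<1/4$ such that $r_i(\gamma+w)$ maps $S^{m-1}$ into $V$. This map is not null-homotopic in $\R^n\setminus r_iS$, and hence not in $U$. The assertion on $\tau_{\alpha,p}$ now follows from (\ref{ap}). \qed

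\section{Applications}\label{sec-ap}

Although fine topologies depend on their parameters, fine components do not.

\begin{corollary}\label{cor-comp} Under $(\mathcal C_1)$, the fine components of a finely open set $U$ coincide with its components in the density topology, and there are at most countably many of them. In particular, if $U$ is open both in $\tau_{\alpha,p}$ and in $\tau_{\beta,s}$, where $\alpha p>1$ and $\beta s>1$, then it has the same components in these two topologies.
\end{corollary}

\begin{proof} The fine components are finely open by Theorem~\ref{th-lc}. By Lemma~\ref{l-dens} and Theorem~\ref{th-dom}, they form a partition of $U$ into sets that are open and connected in the density topology. Each of them has positive measure.
\end{proof}

The next result is a counterpart, for arbitrary order, of the uniqueness theorem of \cite{BB}. Note that the smoothness of $u$ is unrelated to the order of the topology.

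\begin{corollary} Assume $(\mathcal C_1)$, and let $U$ be a fine domain. If $u\in W^{1,1}_{\rm loc}(\R^n)$ and $\nabla u=0$ a.e.\ on $U$, then $u$ is a.e.\ constant on $U$.
\end{corollary}

\begin{proof} Choose a Borel set $E\supset U$ with $|E\setminus U|=0$. By the coarea formula \cite[Section~5.5]{EG},
\[\int_{\R}\HH^{n-1}\bigl(E\cap\partial_*\{u>t\}\bigr)\,dt=\int_E|\nabla u|\,dx=0.\]
By Theorem~\ref{th-dom}(ii$_1$), for a.e.\ $t$ either $u>t$ a.e.\ on $U$ or $u\leqslant t$ a.e.\ on $U$. Hence $u$ is a.e.\ constant there.
\end{proof}

\begin{example} Consider the fine topology of the Riesz kernel $|x-y|^{\beta-n}$, where $0<\beta<n$. Here $q=1$, and $(\mathcal C_k)$ means that $\beta>k$. If $1<\beta<2$, which is the case of the isotropic $\beta$-stable process, then polar sets do not disconnect fine domains, even though the generator is nonlocal. The Newtonian fine topology ($\beta=2$, $n\geqslant3$) is locally $0$-connected but not locally $1$-connected. For every $\beta>2$, the fine topology is locally $1$-connected.
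\end{example}

\begin{example}\label{ex-log} For Riesz kernels, $(\mathcal C_1)$ holds exactly when spheres are nonpolar. This is not so in general. Let $q=1$, and let
\[\Phi(t)=t^{1-n}\bigl(\log(1/t)\bigr)^{-2}\quad\text{for small $t$}.\]
Then $(\mathcal C_0)$ holds, and for small $r$,
\[\int_0^r\Phi(t)\,t^{n-2}\,dt=\frac1{\log(1/r)}=r^{n-1}\Phi(r)\log(1/r).\]
As this integral is finite, the surface measure of any sphere has a bounded potential. Nevertheless $(\mathcal C_1)$ fails, and by Theorem~\ref{th-lc} the fine topology is not locally connected.
\end{example}

\end{document}
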